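\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Sin}{Sin}
\def\wh{\widehat}\def\wt{\widetilde}
\def\R{\mathbb R}\def\AC{\mathbb C}
\def\A{\mathcal A}\def\B{\mathcal B}\def\E{\mathcal E}
\def\HH{\mathfrak H}\def\NN{\mathfrak N}\def\FF{\mathfrak F}
\def\D{\mathbf D}\def\x{\mathbf x}\def\kk{\mathbf k}
\def\bb{\mathbf b}\def\cc{\mathbf c}\def\1{\mathbf 1}
\def\bth{\boldsymbol\theta}\def\bxi{\boldsymbol\xi}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
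\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of hyperbolic equations]
{Homogenization of periodic hyperbolic equations in $\R^d$:\\
a variational proof of the sharp estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_\eps$ be a factorized elliptic second order operator in $L_2(\R^d;\AC^n)$
whose coefficients are periodic functions of $\x/\eps$. Dorodnyi and Suslina found
the optimal Sobolev norms and the optimal growth in time in the homogenization error
estimates for $\cos(\tau\A_\eps^{1/2})$ and $\A_\eps^{-1/2}\sin(\tau\A_\eps^{1/2})$,
including the estimate with corrector. We give a short self-contained proof of these
estimates and of their sharpness. It rests on one relation, which is obtained by testing
the lowest Bloch eigenvectors against the first order approximation. The same relation
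gives a necessary and sufficient condition for the improved estimates to hold.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the small period limit for hyperbolic systems with
periodic coefficients. For the general background in homogenization we refer to
\cite{BeLP}, and for estimates in operator norms to \cite{BSu1,ZhP}. Our aim is a
simple proof of the main theorem of Dorodnyi and Suslina \cite{DSu2}.

\subsection{The class of operators}
Fix a lattice $\Gamma\subset\R^d$. If $\psi$ is $\Gamma$-periodic, then $\overline\psi$
is its mean value and $\psi^\eps(\x)=\psi(\x/\eps)$. In $L_2(\R^d;\AC^n)$ we study the
operators
\[
\wh\A_\eps=b(\D)^*g^\eps b(\D),\qquad \A_\eps=(f^\eps)^*\wh\A_\eps f^\eps,\qquad \eps>0,
\]
defined by their quadratic forms. Here $\D=-i\nabla$ and $b(\D)=\sum_l b_lD_l$, with
constant $(m\times n)$-matrices $b_l$ such that
$\alpha_0\1_n\le b(\bth)^*b(\bth)\le\alpha_1\1_n$ for $|\bth|=1$, where $\alpha_0>0$.
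The $(m\times m)$-matrix $g(\x)>0$ and the $(n\times n)$-matrix $f(\x)$ are
$\Gamma$-periodic, and $g^{\pm1},f^{\pm1}\in L_\infty$.

Let $\Lambda$ be the periodic weak solution of the cell problem
\begin{equation}\label{cell}
b(\D)^*\wt g=0,\qquad \wt g:=g\,(b(\D)\Lambda+\1_m),\qquad \overline\Lambda=0 .
\end{equation}
The effective matrix $g^0$ is the mean value of $\wt g$, and $\wh\A^0=b(\D)^*g^0b(\D)$.

Put $Q=(ff^*)^{-1}$. Multiplication by $f^\eps$ maps $L_2$ unitarily onto the space
$L_2$ with the weight $Q^\eps$. So we may replace $\A_\eps$ and its effective operator by
\[
\B_\eps=f^\eps\A_\eps(f^\eps)^{-1}=(Q^\eps)^{-1}\wh\A_\eps,\qquad
\B^0=(\overline Q)^{-1}\wh\A^0 ,
\]
which are selfadjoint with the weights $Q^\eps$ and $\overline Q$. Denote
$\Sin_\tau(\lambda)=\lambda^{-1/2}\sin(\tau\lambda^{1/2})$. The errors to be estimated are
\begin{equation}\label{errors}
\begin{aligned}
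J_{1,\eps}(\tau)&=\cos(\tau\B_\eps^{1/2})-\cos(\tau(\B^0)^{1/2}),\\
J_{2,\eps}(\tau)&=\Sin_\tau(\B_\eps)-\Sin_\tau(\B^0),\\
J_{3,\eps}(\tau)&=\Sin_\tau(\B_\eps)(Q^\eps)^{-1}-\Sin_\tau(\B^0)(\overline Q)^{-1},\\
J_{\eps}(\tau)&=\Sin_\tau(\B_\eps)-(I+\eps\Lambda^\eps b(\D)\Pi_\eps)\Sin_\tau(\B^0).
\end{aligned}
\end{equation}
Here $\Pi_\eps$ is the Fourier cut-off to the set $\wt\Omega/\eps$, and $\wt\Omega$ is the
Brillouin zone. These are the ``sandwiched'' errors of \cite[\S15]{DSu2}. If $f=\1_n$,
then $\B_\eps=\wh\A_\eps$, $\B^0=\wh\A^0$, and $J_{2,\eps}=J_{3,\eps}$.

\subsection{Operator error estimates for hyperbolic equations}
Birman and Suslina \cite{BSu1,BSu2} treated homogenization as a threshold effect at the
bottom of the spectrum. In \cite{BSu3} they applied this idea to the operator cosine and
obtained the first of the estimates
\begin{equation}\label{general}
\|J_{1,\eps}(\tau)\|_{H^2\to L_2},\quad \|J_{2,\eps}(\tau)\|_{H^1\to L_2},\quad
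\|J_{\eps}(\tau)\|_{H^2\to H^1}\ \le\ C(1+|\tau|)\eps .
\end{equation}
The other two are due to Meshkova \cite{M1}. The optimal choice of the norm was examined
in \cite{Su} for Schr\"odinger-type equations and in \cite{DSu1} for hyperbolic ones. The
optimal dependence on time was then found in \cite{D} and \cite{DSu2}, respectively.
Approximations with further correctors are developed in \cite{DSu3}.

Another proof of estimates of the type \eqref{general} was given in \cite{M2}. It takes
the elliptic estimates with corrector as its input, and its bounds are linear in $|\tau|$.
For long-time expansions of waves by other methods, see \cite{BG,DGR} and the
survey \cite{ChL}.

\subsection{Main results}
Write the quasimomentum as $\kk=t\bth$, $|\bth|=1$. For small $t$, the $n$ lowest Bloch
eigenvalues of $\A_1$ form analytic branches
\[
\lambda_l(t,\bth)=\gamma_l(\bth)t^2+\mu_l(\bth)t^3+\nu_l(\bth)t^4+\dots,\qquad l=1,\dots,n.
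\]
The main theorem of \cite{DSu2} (see Subsection~0.4 there) consists of the following
assertions, which we state first for $f=\1_n$.

\smallskip\noindent$1^\circ$. \emph{If $\mu_l(\bth_0)\ne0$ for some $l$ and $\bth_0$, then
in each of the estimates \eqref{general} both the Sobolev exponent of the data and the
growth in $\tau$ are optimal.}

\smallskip\noindent$2^\circ$. \emph{Suppose that all $\mu_l$ vanish identically and that the
branches $\gamma_j$, $\gamma_l$ which are coupled in the third order never meet
\textup(Remark~\textup{\ref{rem:old}} gives the exact wording\textup). Then}
\begin{equation}\label{improved}
\|J_{1,\eps}(\tau)\|_{H^{3/2}\to L_2},\quad \|J_{2,\eps}(\tau)\|_{H^{1/2}\to L_2},\quad
\|J_{\eps}(\tau)\|_{H^{3/2}\to H^1}\ \le\ C(1+|\tau|)^{1/2}\eps .
\end{equation}

\noindent$3^\circ$. \emph{If all $\mu_l$ vanish and $\nu_l(\bth_0)\ne0$ for some $l$ and
$\bth_0$, then the estimates \eqref{improved} are optimal in the same two senses.}

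\smallskip
We prove \eqref{general} and $1^\circ$--$3^\circ$, together with their versions for
general $f$ and for intermediate Sobolev exponents. The precise statements are
Theorem~\ref{th:upper} and Corollaries~\ref{cor:interp} and~\ref{cor:sharp}. The constants
depend on the same data as in \cite{DSu2}. The method also gives two additions. The
hypothesis of $2^\circ$ is replaced by a condition which is both sufficient and necessary
(Theorem~\ref{th:criterion}). Sharpness is obtained in the form of a lower bound, which
matches the intermediate estimates as well (Theorem~\ref{th:lower}).

One of the versions for general $f$ needs a correction. In \cite[Theorem 15.28]{DSu2} the
last estimate in \eqref{improved} is stated for variable $Q$ and all $\tau$. We prove it
for $\D J_\eps(\tau)$ and all $\tau$, and in the full $H^1$-norm for $\eps|\tau|\le1$.
Without a restriction on $\tau$, its $L_2$-part is false whenever $Q$ is not constant
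(Proposition~\ref{prop:drift}). This does not affect $1^\circ$--$3^\circ$.
We do not revisit the removal of $\Pi_\eps$ or the applications given in \cite{DSu2}.

\subsection{Method}
We keep the outer frame of \cite{BSu1,DSu2}, namely scaling, the Floquet--Bloch
decomposition, and the pencil $A(t)=X(t)^*X(t)$. The operators $Z$, $R$, $S$, $N$ below
were introduced in \cite{BSu1,BSu2}. What changes is the analysis of the pencil. The proof
in \cite{DSu2} relies on threshold expansions of the spectral projection and of $A(t)$,
on their consequences for $A(t)^{1/2}$, and on a division of the eigenvalues into clusters,
all taken from earlier papers. It is then repeated for general~$f$.

None of these tools is used here. We test the equation for the lowest eigenvectors against
$(I+tZ)\omega$, where $\omega\in\Ker A(0)$. This shows that $t^{-2}A(t)$ acts on these
eigenvectors as the matrix $S+tN$, up to $O(t^2)$ (Lemma~\ref{lem:main}). The upper bounds
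follow by linear algebra. The sine error and the energy error reduce to the error for
$\sin(\tau A(t)^{1/2})$, and hence one lower bound replaces the eight theorems of
\cite[\S4]{DSu2}. The factor $f$ is absorbed into the inner product. Analytic perturbation
theory serves only to define the coefficients $\mu_l$, $\nu_l$ and the corresponding
eigenvectors.

Several ingredients are borrowed. Testing exact eigenvectors against approximate ones is
the classical quasimode argument; compare the approximate Bloch waves of \cite{BG}.
A variational theory of elliptic problems based on inequalities like \eqref{gap} is
developed in \cite{CKS}, and Rayleigh quotients are used to isolate the lowest bands in
\cite{LZ}. Formula \eqref{Y} is Heinz's solution of the Sylvester equation
\cite[\S VII.2]{Bh}. Choosing $t$ so that the true and the effective phases differ by a
fixed amount is the idea behind the sharpness proofs of \cite{Su,DSu1,DSu2}.

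\subsection{Plan of the paper}
Chapter~1 (\S\S1--3) treats an abstract pencil and contains all the essential estimates.
In Chapter~2 (\S\S4, 5) they are applied to the Bloch fibers of a periodic operator.
Chapter~3 (\S\S6, 7) contains the results in $\R^d$.

\subsection{Notation}
For an orthogonal projection $P$ we put $P^\perp=I-P$. The letters $C,c$ denote positive
constants that may change from line to line. The symbol $O(a)$ stands for a term of norm
at most $Ca$, and $a\asymp b$ means $ca\le b\le Ca$. Finally,
$\langle y\rangle=(1+y^2)^{1/2}$, and $\|u\|_{H^s}=\|\langle|\D|\rangle^su\|_{L_2}$ for
$s\in\R$.

\section*{Chapter 1. The abstract scheme}

\section{Quadratic pencils and their lowest eigenvectors}

\subsection{The operators $X(t)$ and $A(t)$}
Let $X_0$ and $X_1$ act from a Hilbert space $\HH$ to a Hilbert space $\HH_*$, where $X_0$
is closed and densely defined and $X_1$ is bounded. Put $X(t)=X_0+tX_1$ and
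$A(t)=X(t)^*X(t)$. Let $\NN=\Ker X_0$ have dimension $n$, $0<n<\infty$, and let $P$ be the
orthogonal projection onto $\NN$. Throughout Chapter~1 we assume the following.

\begin{condition}\label{cond:gap}
The operators $A(t)$ have compact resolvent, and for some $c_*,t_0>0$
\begin{equation}\label{gap}
\|X(t)u\|^2\ge c_*\bigl(t^2\|u\|^2+\|P^\perp u\|^2\bigr),\qquad u\in\Dom X_0,\quad 0\le t\le t_0 .
\end{equation}
\end{condition}

Unless stated otherwise, $0<t\le t_0$, and the constants depend only on $c_*$, $t_0$, and
an upper bound for $\|X_1\|$. We abbreviate $X=X(t)$ and $A=A(t)$.

The form $\|Xu\|^2$ is at most $t^2\|X_1\|^2\|u\|^2$ on $\NN$ and at least $c_*\|u\|^2$ on
$\NN^\perp$. By the minimax principle and \eqref{gap}, the first $n$ eigenvalues of $A$ lie
in $[c_*t^2,\|X_1\|^2t^2]$, and all the others are at least $c_*$. Choose orthonormal
eigenvectors for the first $n$ eigenvalues. Let $\FF$ be their span, let $F$ be the
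orthogonal projection onto $\FF$, and put
\[
L=t^{-2}A|_{\FF},\qquad c_*\le L\le\|X_1\|^2 .
\]
We have
\begin{equation}\label{rough}
\|A^{-1/2}P^\perp\|+\|A^{-1/2}F^\perp\|\le C,\qquad \|A^{1/2}P\|+\|A^{1/2}F\|\le Ct,
\end{equation}
where the bound for $A^{-1/2}P^\perp=(P^\perp A^{-1/2})^*$ comes from \eqref{gap}.
Inserting $A^{-1/2}A^{1/2}$ between two projections, we obtain
\begin{equation}\label{angle}
\|P^\perp F\|+\|F^\perp P\|\le Ct .
\end{equation}

\subsection{The operators $Z$, $R$, $S$, and $N$}
By \eqref{gap} with $t=0$, the range of $X_0$ is closed. So for $\omega\in\NN$ there is a
unique $Z\omega\in\Dom X_0\cap\NN^\perp$ such that
\[
R\omega:=X_0Z\omega+X_1\omega\ \perp\ \Ran X_0 .
\]
Here $\|R\|,\|X_0Z\|\le\|X_1\|$, whence $\|Z\|\le C$. Define selfadjoint operators $S,N$ in
$\NN$ and a map $W\colon\NN\to\HH$ by
\[
S=R^*R,\qquad N=R^*X_1Z+(X_1Z)^*R,\qquad W=I+tZ .
\]
The operator $S$ is the spectral germ of the pencil. Clearly,
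\begin{equation}\label{XW}
XW=tR+t^2X_1Z,\qquad (XW)^*XW=t^2(S+tN)+O(t^4).
\end{equation}
Putting $u=W\omega$ in \eqref{gap} and letting $t\to0$, we see that $c_*\le S\le\|X_1\|^2$.

Let $u\in\Dom X_0$. Since $R\omega\perp\Ran X_0$, we have
$(R\omega,X_1Pu)=(R\omega,RPu)=(S\omega,u)$ and
\[
(XW\omega,Xu)=t^2(S\omega,u)+t^2(R\omega,X_1P^\perp u)+t^2(X_1Z\omega,Xu).
\]
Together with \eqref{gap}, this gives
\begin{equation}\label{test}
|(XW\omega,Xu)-t^2(S\omega,u)|\le Ct^2\|\omega\|\,\|Xu\|,\qquad \omega\in\NN,\quad u\in\Dom X_0 .
\end{equation}

\subsection{The main relation}
\begin{lemma}\label{lem:main}
For all unit vectors $\omega\in\NN$ and $\varphi\in\FF$ we have
\begin{equation}\label{main}
(\omega,L\varphi)=((S+tN)\omega,\varphi)+O(t^2).
\end{equation}
In other words, $LF-F(S+tN)=O(t^2)$ on $\NN$.
\end{lemma}

\begin{proof}
The vector $v=\varphi-WP\varphi$ is orthogonal to $\NN$. Hence $\|v\|\le C\|Xv\|$, and the
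term with $S$ in \eqref{test} vanishes for $u=v$. Since $\|A\varphi\|\le Ct^2$, we get
\[
\|Xv\|^2=(A\varphi,v)-(XWP\varphi,Xv)\le Ct^2\|Xv\| .
\]
Thus $\|Xv\|\le Ct^2$. Now \eqref{XW} and \eqref{test} give
\[
(W\omega,A\varphi)=(XW\omega,XWP\varphi)+(XW\omega,Xv)=t^2((S+tN)\omega,\varphi)+O(t^4).
\]
The left-hand side equals $t^2(\omega,L\varphi)+t^3(Z\omega,P^\perp L\varphi)$, and the
last term is $O(t^4)$ by \eqref{angle}.
\end{proof}

\subsection{The analytic branches}
The forms $\|X(t)u\|^2$, $t\in\R$, are closed on a common domain and polynomial in $t$,
and $0$ is an isolated eigenvalue of $A(0)$ of multiplicity $n$. By the Rellich--Kato
theorem \cite[Chapter~VII, \S\S3, 4]{Ka}, for small $t$ the $n$ eigenvalues near zero and
orthonormal eigenvectors for them can be chosen analytic in $t$. These eigenvalues are
$O(t^2)$, so
\[
\lambda_l(t)=\gamma_lt^2+\mu_lt^3+\nu_lt^4+\dots,\qquad
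\varphi_l(t)=\omega_l+t\psi_l+\dots,\qquad l=1,\dots,n,
\]
where $\{\omega_l\}$ is an orthonormal basis of $\NN$. Put $\omega=\omega_j$ and
$\varphi=\varphi_l(t)$ in \eqref{main}. Comparing the terms of order $1$ and $t$, we find
\begin{equation}\label{coeff}
S\omega_l=\gamma_l\omega_l,\qquad
(N\omega_j,\omega_l)=\mu_l\delta_{jl}+(\gamma_l-\gamma_j)(\omega_j,\psi_l).
\end{equation}
Thus the $\mu_l$ are the eigenvalues of the compressions of $N$ to the eigenspaces of $S$.
The sum of these compressions is denoted by $N_0$ in \cite{DSu2}.

\section{Approximation for the operators $\cos(\tau A(t)^{1/2})$ and
$A(t)^{-1/2}\sin(\tau A(t)^{1/2})$}\label{sec:approx}

\subsection{Approximation for the cosine and the sine}
For $h=\cos$ and $h=\sin$ we put
\[
\E_h(t,\tau)=h(\tau A^{1/2})|_\NN-h(\tau tS^{1/2})\colon\ \NN\to\HH,\qquad \tau\in\R .
\]

\begin{condition}\label{cond:H}
There is $\kappa\ge0$ such that $|(N\omega,\omega')|\le\kappa|\gamma-\gamma'|^{1/2}$ whenever
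$\omega$ and $\omega'$ are unit eigenvectors of $S$ with eigenvalues $\gamma$ and $\gamma'$.
\end{condition}

\begin{theorem}\label{th:abs}
Let $\sigma=1$, or let $\sigma=1/2$ and let Condition~\textup{\ref{cond:H}} hold. Then
\begin{equation}\label{abs}
\|\E_h(t,\tau)\|\le Ct(1+t|\tau|)^\sigma,\qquad \tau\in\R .
\end{equation}
If $\sigma=1/2$ and $N\ne0$, the constant depends also on $n$ and $\kappa$.
\end{theorem}

\begin{proof}
It suffices to estimate $\E=e^{i\tau A^{1/2}}|_\NN-e^{i\tau tS^{1/2}}$. Since $F$ commutes
with $A$, \eqref{angle} gives $\|F^\perp\E\|\le Ct$. It remains to estimate $F\E$.

The operator $Y=L^{1/2}F-FS^{1/2}\colon\NN\to\FF$ satisfies $L^{1/2}Y+YS^{1/2}=LF-FS$.
Therefore, by Lemma~\ref{lem:main},
\begin{equation}\label{Y}
Y=\int_0^\infty e^{-yL^{1/2}}(LF-FS)e^{-yS^{1/2}}\,dy=O(t\|N\|+t^2).
\end{equation}
Consequently,
\[
F\E=it\int_0^\tau e^{iytL^{1/2}}\,Y\,e^{i(\tau-y)tS^{1/2}}\,dy
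=O\bigl(|\tau|t^2\|N\|+|\tau|t^3\bigr).
\]
This settles the case $\sigma=1$. It also settles the case $N=0$, because then
$\|F\E\|\le\min\{2,C|\tau|t^3\}\le C(|\tau|t^3)^{1/2}$.

Now assume Condition~\ref{cond:H}, and let the constants depend on $n$ and $\kappa$. Take
an orthonormal basis $\{\omega_j\}$ of $\NN$ with $S\omega_j=\gamma_j\omega_j$, and a unit
vector $\varphi\in\FF$ with $L\varphi=\ell\varphi$. Put
\[
p_j=(\omega_j,\varphi),\qquad d_j=|\gamma_j-\ell|,\qquad V=\sum_jd_j|p_j|^2 .
\]
Since $|\gamma_i-\gamma_j|^{1/2}\le d_i^{1/2}+d_j^{1/2}$, relation \eqref{main} with
$\omega=\omega_j$ implies
\[
d_j|p_j|\le\kappa t\sum_i\bigl(d_i^{1/2}+d_j^{1/2}\bigr)|p_i|+Ct^2 .
\]
Multiply by $|p_j|$ and sum over $j$. The Cauchy inequality gives
$V\le2n\kappa tV^{1/2}+Ct^2$, whence $V\le Ct^2$. Using $|e^{ix}-e^{iy}|^2\le2|x-y|$, we obtain
\[
\sum_j|(\E\omega_j,\varphi)|^2
=\sum_j\bigl|e^{i\tau t\sqrt\ell}-e^{i\tau t\sqrt{\gamma_j}}\bigr|^2|p_j|^2
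\le C|\tau|tV\le C|\tau|t^3 .
\]
Summation over an orthonormal eigenbasis of $L$ yields $\|F\E\|^2\le C|\tau|t^3$.
\end{proof}

\subsection{Approximation for $\Sin_\tau(A(t))$ in the norm of $\HH$ and in the energy norm}
These two errors need no separate study, either for upper or for lower bounds.

\begin{lemma}\label{lem:reduce}
On $\NN$ we have, uniformly in $\tau\in\R$,
\begin{align}
t\bigl(\Sin_\tau(A)-\Sin_\tau(t^2S)\bigr)&=\E_{\sin}(t,\tau)S^{-1/2}+O(t),\label{red1}\\
A^{1/2}\bigl(\Sin_\tau(A)-W\Sin_\tau(t^2S)\bigr)&=\E_{\sin}(t,\tau)+O(t).\label{red2}
\end{align}
\end{lemma}

\begin{proof}
We claim that $tA^{-1/2}|_\NN-S^{-1/2}=O(t)$. The $F$-component of this difference is
$-L^{-1/2}YS^{-1/2}$, which is $O(t)$ by \eqref{Y}. The $F^\perp$-component is $O(t)$ by
\eqref{rough} and \eqref{angle}. Applying $\sin(\tau A^{1/2})$ to the claim, we get \eqref{red1}.

Substituting $u=A^{-1/2}z$, $z\in\HH$, in \eqref{test} and using the claim, we find
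\[
A^{1/2}W=t^2A^{-1/2}S+O(t^2)=tS^{1/2}+O(t^2).
\]
Multiplication from the right by $\Sin_\tau(t^2S)=O(t^{-1})$ gives \eqref{red2}.
\end{proof}

\section{Sharpness of the results of \S\ref{sec:approx}}

Both statements of this section come from the identity
\begin{equation}\label{entry}
(\E_h(t,\tau)\omega_j,\varphi_l(t))
=\Bigl(h\bigl(\tau\sqrt{\lambda_l(t)}\bigr)-h\bigl(\tau t\sqrt{\gamma_j}\bigr)\Bigr)
(\omega_j,\varphi_l(t)).
\end{equation}

\subsection{The lower bound}
\begin{theorem}\label{th:abslower}
Suppose that for some $l$ either $\mu_l\ne0$, in which case we put $\sigma=1$, or
$\mu_l=0\ne\nu_l$, in which case we put $\sigma=1/2$. Then for all large $|\tau|$ there is
$t(\tau)\asymp|\tau|^{-\sigma/(1+\sigma)}$ such that
\[
\|\E_{\cos}(t(\tau),\tau)\|>1/2,\qquad \|\E_{\sin}(t(\tau),\tau)\|>1/2 .
\]
Here the constants depend on the pencil.
\end{theorem}

\begin{proof}
By parity we may assume that $\tau>0$. With $p=1+1/\sigma$ and some $a\ne0$, we have
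$\sqrt{\lambda_l(t)}=t\sqrt{\gamma_l}+at^p+O(t^{p+1})$. Define $t_*$ by $|a|\tau t_*^p=\pi/2$.
Let $t=t(\tau)$ be the least number $t\ge t_*$ such that $\tau t\sqrt{\gamma_l}\in2\pi\mathbb Z$.
As $\tau\to\infty$, we have $t-t_*=O(\tau^{-1})=o(t_*)$. Hence
\[
\tau\sqrt{\lambda_l(t)}-\tau t\sqrt{\gamma_l}\to\pm\pi/2,\qquad (\omega_l,\varphi_l(t))\to1 .
\]
So the modulus of \eqref{entry} with $j=l$ tends to $1$, both for $h=\cos$ and for $h=\sin$.
\end{proof}

\subsection{Necessity of Condition \ref{cond:H}}
The next statement is needed only for Theorem~\ref{th:criterion}.

\begin{proposition}\label{prop:nec}
If $\|\E_{\cos}(t,\tau)\|\le Mt(1+t|\tau|)^{1/2}$ for $0<t<t_0$ and $\tau\in\R$, then
Condition~\textup{\ref{cond:H}} holds with $\kappa=CnM$.
\end{proposition}

\begin{proof}
The assumed bound tends to zero when $t\asymp|\tau|^{-1/2}\to0$. By
Theorem~\ref{th:abslower}, all $\mu_l$ vanish. So $(N\omega_j,\omega_l)=0$ if
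$\gamma_j=\gamma_l$, by \eqref{coeff}.

Let $\gamma_j\ne\gamma_l$, and put $a_\pm=|\sqrt{\gamma_l}\pm\sqrt{\gamma_j}|/2$. In
\eqref{entry} replace $\tau$ by $\tau/t$, divide by $t$, and let $t\to0$. In view of
\eqref{coeff}, this gives
\[
2|\sin(a_+\tau)\sin(a_-\tau)|\,|(N\omega_j,\omega_l)|\le M(1+|\tau|)^{1/2}|\gamma_l-\gamma_j| .
\]
When $a_-\tau$ runs over $[\pi/4,3\pi/4]$, the point $a_+\tau$ covers a closed interval of
length at least $\pi/2$. Hence for one such $\tau$ both sines are at least $2^{-1/2}$ in
modulus. For this $\tau$ we have $1+\tau\le C|\gamma_l-\gamma_j|^{-1}$, and therefore
$|(N\omega_j,\omega_l)|\le CM|\gamma_l-\gamma_j|^{1/2}$. Expanding arbitrary unit
eigenvectors of $S$ in the basis $\{\omega_l\}$ costs at most a factor $n$.
\end{proof}

\section*{Chapter 2. Periodic differential operators}

\section{The operators $\B(\kk)$ and their effective characteristics}

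\subsection{The direct integral}
Let $\Omega$ be a cell of $\Gamma$, let $\wt\Gamma$ be the dual lattice, and let
\[
\wt\Omega=\{\kk\in\R^d:\ |\kk|\le|\kk+\bb|\ \text{for all }\bb\in\wt\Gamma\},\qquad
2r_0=\min_{0\ne\bb\in\wt\Gamma}|\bb|,\qquad r_1=\max_{\kk\in\wt\Omega}|\kk| .
\]
From now on, unless stated otherwise, the constants depend only on
\begin{equation}\label{data}
\alpha_0,\quad\alpha_1,\quad\|g^{\pm1}\|_{L_\infty},\quad\|f^{\pm1}\|_{L_\infty},\quad r_0 .
\end{equation}
We normalize the measure of $\Omega$ to be $1$. Let $\HH$ be $L_2(\Omega;\AC^n)$ with the
weight $Q$, and let $\HH_*=L_2(\Omega;\AC^m)$. The weight changes norms only by bounded
factors. For $\kk=t\bth$, $t=|\kk|$, we put
\[
X_0=g^{1/2}b(\D),\qquad X_1=g^{1/2}b(\bth),\qquad \B(\kk)=A(t)=Q^{-1}b(\D+\kk)^*g\,b(\D+\kk),
\]
where $\Dom X_0$ is the periodic Sobolev space $H^1$. The operator $\B^0(\kk)$ is defined
in the same way, with $g^0$, $\overline Q$ in place of $g$, $Q$.

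We use the standard properties of the Gelfand transformation \cite[Chapter~2]{BSu1}. It maps
$L_2(\R^d)$ unitarily onto $\int_{\wt\Omega}\oplus L_2(\Omega)\,d\kk$, commutes with
multiplication by periodic functions, and turns a Fourier multiplier $w(\D)$ into
$w(\D+\kk)$. It turns $\B_1$ (that is, $\B_\eps$ with $\eps=1$) and $\B^0$ into the direct
integrals of $\B(\kk)$ and $\B^0(\kk)$. It turns $\Pi_1$ into the averaging
$\wh Pu=\overline u$.

\subsection{Incorporation in the abstract scheme}
The Fourier series and the bounds for $b(\bth)$ and $g$ give
\begin{equation}\label{equiv}
\|\B(\kk)^{1/2}u\|\asymp\|\,|\D+\kk|u\| .
\end{equation}
For $\kk\in\wt\Omega$ and $0\ne\bb\in\wt\Gamma$ we have
$2r_0\le|\bb+\kk|+|\kk|\le2|\bb+\kk|$. Hence
\begin{equation}\label{symbol}
|\D+\kk|\ge|\kk|,\qquad |\D+\kk|\ge r_0\ \text{ on }\Ran(I-\wh P),\qquad \kk\in\wt\Omega .
\end{equation}
Thus $\NN=\AC^n$ consists of the constants, and $Pu=(\overline Q)^{-1}\overline{Qu}$. Since
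$\|P^\perp u\|_\HH\le\|u-\wh Pu\|_\HH$ and $H^1(\Omega)$ embeds compactly in $L_2(\Omega)$,
Condition~\ref{cond:gap} holds with $t_0=r_0$. Both $c_*$ and $\|X_1\|$ are controlled by
the data \eqref{data}, uniformly in $\bth$. We write $\E_h(\kk,\tau)$ for the operators
$\E_h(t,\tau)$ of this pencil.

By \eqref{cell}, for $\cc\in\AC^m$ the vector $-X_0\Lambda\cc$ is the orthogonal projection
of $g^{1/2}\cc$ onto $\Ran X_0$. Therefore
\begin{equation}\label{Lambda}
\|\Lambda\cc\|+\|\D\Lambda\cc\|\le C|\cc| .
\end{equation}
For the same reason $Z=P^\perp\Lambda b(\bth)=\Lambda_Qb(\bth)$, where
$\Lambda_Q=\Lambda-(\overline Q)^{-1}\overline{Q\Lambda}$, and $R=g^{-1/2}\wt g\,b(\bth)$.
From $(S\omega,\omega')=(R\omega,X_1\omega')$ and the definition of $N$ we get
\[
\overline Q\,S(\bth)=b(\bth)^*g^0b(\bth),\qquad
\overline Q\,N(\bth)=b(\bth)^*\,
\overline{\bigl(\Lambda_Q^*b(\bth)^*\wt g+\wt g^{\,*}b(\bth)\Lambda_Q\bigr)}\,b(\bth).
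\]
The last matrix is $\wh N_Q(\bth)$ in the notation of \cite{DSu2}, or $\wh N(\bth)$ if
$f=\1_n$. The first formula shows that the symbol of $\B^0$ is $|\bxi|^2S(\bxi/|\bxi|)$. So
$\B^0(\kk)$ commutes with $\wh P$, equals $t^2S(\bth)$ on $\NN$, and also satisfies
\eqref{equiv}.

\subsection{The condition for improvement}
\begin{condition}\label{cond:unif}
The pair $S(\bth)$, $N(\bth)$ satisfies Condition~\textup{\ref{cond:H}} for all
$\bth\in\mathbb S^{d-1}$, with $\kappa$ independent of $\bth$.
\end{condition}

\begin{remark}\label{rem:old}
In \cite{DSu2} the improved estimates are proved under either of two hypotheses
(Conditions 9.3 and 9.6 there, or 12.3 and 12.7 for general $f$). Each of them implies
Condition~\ref{cond:unif}. The first is $N(\bth)\equiv0$, and then $\kappa=0$. This covers
$b(\D)=\D$ with real $g$, since $\Lambda_Q$ is then purely imaginary and $\wt g$ is real.

The second hypothesis is as follows. All $\mu_l$ vanish identically. Moreover, if the
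$\gamma_l(\bth)$ are numbered in nondecreasing order, then for each pair $j\ne l$ either
$\gamma_j$ and $\gamma_l$ never coincide, or the block of $N(\bth)$ between the
corresponding eigenspaces vanishes for all $\bth$. By continuity, the pairs of the former
kind satisfy $|\gamma_j-\gamma_l|\ge c^\circ>0$ on the sphere. The diagonal blocks of
$N(\bth)$ vanish by \eqref{coeff}. So we may take
$\kappa=(c^\circ)^{-1/2}\max_{\bth}\|N(\bth)\|$.
\end{remark}

\section{Approximation for the functions of $\B(\kk)$}

\subsection{The errors in the fibers}
Let $J_l(\kk,\tau)$ and $J(\kk,\tau)$ be the fibers of the operators \eqref{errors} with
$\eps=1$. In particular,
\[
J(\kk,\tau)=J_2(\kk,\tau)-\Lambda b(\kk)\wh P\Sin_\tau(\B^0(\kk)).
\]
We normalize the four errors as follows:
\[
\Phi_1=J_1,\qquad \Phi_2=J_2|\D+\kk|,\qquad \Phi_3=J_3|\D+\kk|,\qquad \Phi_4=|\D+\kk|J .
\]

\begin{proposition}\label{prop:fiber}
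Let $\tau\in\R$ and $0\ne\kk\in\wt\Omega$.

\noindent$1^\circ$. We have $\|\Phi_j\|\le C$ for $j=1,3,4$, where for $j=4$ the constant
depends also on $r_1$. Moreover, $\|J_2\|\le C|\tau|$ and $\|J-J_2\|\le C$.

\noindent$2^\circ$. Let $t=|\kk|\le r_0$. Put $h=\cos$ for $j=1$ and $h=\sin$ for
$j=2,3,4$. Then
\begin{equation}\label{twosided}
\|\Phi_j(\kk,\tau)\wh P\|+t\ \asymp\ \|\E_h(\kk,\tau)\|+t .
\end{equation}
\end{proposition}

\begin{proof}
$1^\circ$. The bounds for $J_1$ and $J_2$ follow from $|\cos|\le1$ and
$|\Sin_\tau|\le|\tau|$. By \eqref{equiv}, the operators $|\D+\kk|\Sin_\tau(\B(\kk))$ and
$|\D+\kk|\Sin_\tau(\B^0(\kk))$ are uniformly bounded. So is
$b(\kk)\wh P\Sin_\tau(\B^0(\kk))$. Together with \eqref{Lambda}, this gives the bounds for
$J-J_2$ and $\Phi_4$. Finally, $J_3$ is selfadjoint in the unweighted space, so that there
$\|\Phi_3\|=\|\,|\D+\kk|J_3\|\le C$.

$2^\circ$. On $\NN$ we have $|\D+\kk|=t$ and $\Phi_1=\E_{\cos}$. The case $j=2$ is
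\eqref{red1}. Next, for $\omega\in\NN$,
\[
J_3\overline Q\omega-J_2\omega=\Sin_\tau(A)\bigl(Q^{-1}\overline Q\omega-\omega\bigr).
\]
The vector in parentheses is annihilated by $P$. So the right-hand side is $O(\|\omega\|)$
by \eqref{rough}, and the case $j=3$ follows from the case $j=2$. Finally,
$\Lambda b(\kk)=tZ+P\Lambda b(\kk)$, whence on $\NN$
\[
A^{1/2}J=A^{1/2}\bigl(\Sin_\tau(A)-W\Sin_\tau(t^2S)\bigr)
-A^{1/2}P\Lambda b(\kk)\Sin_\tau(t^2S).
\]
The last term is $O(t)$ by \eqref{rough} and \eqref{Lambda}. Now \eqref{red2} and
\eqref{equiv} give the case $j=4$.
\end{proof}

\subsection{Continuity in $\kk$}
The following fact lets us pass from a single fiber to a set of fibers of positive measure.

\begin{lemma}\label{lem:cont}
If $\psi$ is bounded and continuous on $[0,\infty)$, then $\psi(\B(\kk))$ and
$\psi(\B^0(\kk))$ are strongly continuous in $\kk$. In particular, $\|\E_h(\kk,\tau)\|$ is
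continuous in $\kk$.
\end{lemma}

\begin{proof}
Let $X=g^{1/2}b(\D+\kk)$ and $X'=g^{1/2}b(\D+\kk')$. Put $u=(\B(\kk)+I)^{-1}z$ and
$u'=(\B(\kk')+I)^{-1}z'$. Then
\[
(u,z')-(z,u')=((X'-X)u,X'u')+(Xu,(X'-X)u')=O(|\kk-\kk'|\,\|z\|\,\|z'\|).
\]
So the resolvent is continuous in $\kk$. Resolvent convergence of selfadjoint operators
implies strong convergence of their bounded continuous functions
\cite[Theorem VIII.20]{RS}. The same argument applies to $\B^0(\kk)$. The last assertion
holds because $\dim\NN<\infty$.
\end{proof}

\section*{Chapter 3. Homogenization of hyperbolic equations}

\section{Approximation for the operators $\cos(\tau\B_\eps^{1/2})$ and
$\B_\eps^{-1/2}\sin(\tau\B_\eps^{1/2})$}\label{sec:hom}

\subsection{The scaling transformation}
For $s\ge0$ we denote
\begin{align*}
e_1(s)&=\|J_{1,\eps}(\tau)\|_{H^s\to L_2},& e_2(s)&=\|J_{2,\eps}(\tau)\|_{H^{s-1}\to L_2},\\
e_3(s)&=\|J_{3,\eps}(\tau)\|_{H^{s-1}\to L_2},& e_4(s)&=\|\D J_{\eps}(\tau)\|_{H^s\to L_2}.
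\end{align*}
The unitary dilation $u(\x)\mapsto\eps^{d/2}u(\eps\x)$, followed by the Gelfand
transformation, turns $\D$ into $\eps^{-1}(\D+\kk)$ and $\B_\eps$ into $\eps^{-2}\B(\kk)$.
It turns $J_{1,\eps}(\tau)$ into $J_1(\kk,\tau/\eps)$, and the other three operators
\eqref{errors} into $\eps J_2$, $\eps J_3$, $\eps J$, taken at $(\kk,\tau/\eps)$. Therefore
\begin{equation}\label{scale}
e_j(s)\asymp\esssup_{\kk\in\wt\Omega}
\bigl\|\Phi_j(\kk,\tau/\eps)\,w_j(\eps^{-1}|\D+\kk|)\bigr\|,
\end{equation}
where
\[
w_1(y)=w_4(y)=\langle y\rangle^{-s}\ \le\ y^{-1}\langle y\rangle^{1-s}=w_2(y)=w_3(y).
\]

\subsection{The error estimates}
\begin{theorem}\label{th:upper}
Let $\sigma=1$, or let $\sigma=1/2$ and let Condition~\textup{\ref{cond:unif}} hold. For
$\tau\in\R$ and $\eps>0$ put $\rho=(1+|\tau|)^\sigma\eps$. Then
\begin{gather}
\|J_{1,\eps}(\tau)\|_{H^{1+\sigma}\to L_2}+\|J_{3,\eps}(\tau)\|_{H^{\sigma}\to L_2}
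+\|\D J_{\eps}(\tau)\|_{H^{1+\sigma}\to L_2}\le C\rho,\label{up1}\\
\|J_{2,\eps}(\tau)\|_{H^r\to L_2}+\|J_{\eps}(\tau)\|_{H^r\to L_2}\le C(\rho+|\tau|\eps^r),
\qquad \sigma\le r\le2 .\label{up2}
\end{gather}
If $Q$ is constant, the term $|\tau|\eps^r$ can be omitted. The constants depend on the
data \eqref{data}, and in the estimate for $\D J_\eps$ also on $r_1$. If $\sigma=1/2$ and
$N(\bth)\not\equiv0$, they depend in addition on $n$ and $\kappa$.
\end{theorem}

With $\sigma=r=1$ this gives \eqref{general} for every $f$. With $\sigma=r=1/2$ and
$f=\1_n$ it gives \eqref{improved}. By Remark~\ref{rem:old}, this proves assertion
$2^\circ$ of the Introduction. With $\sigma=1/2$ and $r=3/2$ it gives the last estimate in
\eqref{improved} for every $f$, provided that $\eps|\tau|\le1$.

\begin{proof}
We use \eqref{scale} with $s\ge1+\sigma$, so that $w_j(y)\le y^{-1}\langle y\rangle^{-\sigma}$.
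Split each fiber into a low and a high part. For $|\kk|\le r_0$ these are $\Ran\wh P$ and
$\Ran(I-\wh P)$. For $|\kk|>r_0$ the whole fiber is high.

On the low part, $\eps^{-1}|\D+\kk|$ is the number $y=|\kk|/\eps$. By \eqref{twosided} and
\eqref{abs},
\begin{equation}\label{low}
\|\Phi_j(\kk,\tau/\eps)\wh P\|\le C\eps y(1+y|\tau|)^\sigma\le C\rho\,y\langle y\rangle^\sigma,
\qquad j=1,\dots,4 .
\end{equation}
So the low part contributes at most $C\rho$ to \eqref{scale}.

On the high part, $|\D+\kk|\ge r_0$ by \eqref{symbol}, and so the weight is at most
$\eps/r_0$. For $j=1,3,4$ the contribution is at most $C\eps$, by
Proposition~\ref{prop:fiber}($1^\circ$). This proves \eqref{up1}. For $j=2$ and $s=1+r$ the
contribution is at most
$C\|\eps J_2(\kk,\tau/\eps)\|\langle r_0/\eps\rangle^{-r}\le C|\tau|\eps^r$. Since
$\|J_\eps-J_{2,\eps}\|_{L_2\to L_2}\le C\eps$ by Proposition~\ref{prop:fiber}($1^\circ$), we
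get \eqref{up2}. If $Q$ is constant, then $J_{2,\eps}=J_{3,\eps}Q$, and we use \eqref{up1}
instead.
\end{proof}

\begin{corollary}\label{cor:interp}
Under the assumptions of Theorem~\textup{\ref{th:upper}}, for $0\le s\le1+\sigma$ we have
\[
\|J_{1,\eps}(\tau)\|_{H^s\to L_2}+\|J_{3,\eps}(\tau)|\D|\,\|_{H^s\to L_2}
+\|\D J_\eps(\tau)\|_{H^s\to L_2}\le C\rho^{s/(1+\sigma)} .
\]
If $0<\eps\le1$ and $0\le r\le\sigma$, then
$\|J_{3,\eps}(\tau)\|_{H^r\to L_2}\le C\rho^{(1+r)/(1+\sigma)}$.
\end{corollary}

\begin{proof}
By interpolation with \eqref{up1}, it suffices to consider $s=0$ and $r=0$. The case $s=0$
is Proposition~\ref{prop:fiber}($1^\circ$). For $r=0$ the weight is $w_3(y)=y^{-1}$. The
high part contributes at most $C\eps$. By \eqref{low} and the bound $\|\Phi_3\|\le C$, the
low part contributes at most
$C\eps+C\min\{y^{-1},\rho y^\sigma\}\le C\eps+C\rho^{1/(1+\sigma)}$. Finally,
$\eps\le\rho^{1/(1+\sigma)}$ for $\eps\le1$.
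\end{proof}

\begin{remark}
The flux error
$g^\eps b(\D)\Sin_\tau(\B_\eps)-\wt g^{\,\eps}b(\D)\Pi_\eps\Sin_\tau(\B^0)$ obeys the same
upper bounds as $\D J_\eps(\tau)$. Indeed, for $\eps=1$ its fiber is
\[
g\,b(\D+\kk)J+g\,b(\D+\kk)(I-\wh P)\Sin_\tau(\B^0(\kk))
+g\,b(\kk)\Lambda b(\kk)\wh P\Sin_\tau(\B^0(\kk)).
\]
The first term is dominated by $\Phi_4$. The second is bounded and vanishes on $\NN$, and
the third is $O(|\kk|)$. So the above proofs apply without change.
\end{remark}

\section{Sharpness of the results of \S\ref{sec:hom}}

In this section the constants may depend on the operator and on the Sobolev exponent, but
not on $\eps$ or $\tau$.

\subsection{Sharpness with respect to the norm and to time}
\begin{condition}\label{cond:sharp}
For some $l$ and some $\bth_0\in\mathbb S^{d-1}$, either $\mu_l(\bth_0)\ne0$, and then
$\sigma=1$, or $\mu_l(\bth_0)=0\ne\nu_l(\bth_0)$, and then $\sigma=1/2$.
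\end{condition}

In the body of \cite{DSu2}, the inequalities $\mu_l\ne0$ and $\nu_l\ne0$ appear in the form
$N_0\ne0$ and $\mathcal N^{(q)}\ne0$. These are selfadjoint operators whose eigenvalues are
the $\mu_l$ and the $\nu_l$. No formula for $\nu_l$ is needed here.

\begin{theorem}\label{th:lower}
Let Condition~\textup{\ref{cond:sharp}} hold, and let $s\ge0$. Then there are $c,T>0$ such that
\[
e_j(s)\ge c\min\{1,\eps|\tau|^\sigma\}^{s/(1+\sigma)},\qquad j=1,\dots,4,\qquad |\tau|\ge T\eps .
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:abslower} in the direction $\bth_0$ at the time $\tau/\eps$. It gives
a number $t$, which is small if $T$ is large, such that
\[
t/\eps\asymp(\eps|\tau|^\sigma)^{-1/(1+\sigma)} .
\]
By Lemma~\ref{lem:cont}, both inequalities $\|\E_h(\kk,\tau/\eps)\|>1/2$ persist in a
neighborhood of $t\bth_0$, in which we may assume $|\kk|\le2t$. If $T$ is large enough,
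\eqref{twosided} gives $\|\Phi_j(\kk,\tau/\eps)\wh P\|\ge c$ in this neighborhood. By
\eqref{scale}, $e_j(s)\ge c\langle2t/\eps\rangle^{-s}$.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let Condition~\textup{\ref{cond:sharp}} hold, and let $j\in\{1,2,3,4\}$.

\noindent$1^\circ$. If $\tau\ne0$ and $0\le s<1+\sigma$, then $e_j(s)/\eps\to\infty$ as
$\eps\to0$.

\noindent$2^\circ$. Let $s\ge0$ and $\eps_0>0$. If $e_j(s)\le\mathcal C(\tau)\eps$ for all
$\tau\in\R$ and $0<\eps\le\eps_0$, then $\mathcal C(\tau)\ge c|\tau|^\sigma$ for all large
$|\tau|$.
\end{corollary}

\begin{proof}
In Theorem~\ref{th:lower}, let $\eps\to0$ for $1^\circ$, and take $\eps=|\tau|^{-\sigma}$
for $2^\circ$.
\end{proof}

Since $\|J_\eps(\tau)\|_{H^s\to H^1}\ge e_4(s)$, this proves assertions $1^\circ$ and
$3^\circ$ of the Introduction, and does so for every $f$.

\subsection{A criterion for the improved estimates}
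\begin{theorem}\label{th:criterion}
Estimate \eqref{up1} with $\sigma=1/2$ holds for all $\tau\in\R$ and $\eps>0$, with some
constant $C$, if and only if Condition~\textup{\ref{cond:unif}} is satisfied.
\end{theorem}

\begin{proof}
Sufficiency is part of Theorem~\ref{th:upper}. Conversely, the estimate for $J_{1,\eps}$,
relation \eqref{scale}, and Lemma~\ref{lem:cont} give
\[
\|\E_{\cos}(\kk,\tau/\eps)\|\le C\eps(1+|\tau|)^{1/2}\langle|\kk|/\eps\rangle^{3/2}
\]
for every $\kk$ with $0<|\kk|<r_0$. Taking $\eps=|\kk|$, we obtain the hypothesis of
Proposition~\ref{prop:nec}, with $M$ independent of $\bth$.
\end{proof}

\subsection{The case of variable density}
Finally, we show that the extra term in \eqref{up2} cannot be dropped.

\begin{proposition}\label{prop:drift}
Suppose that $Q$ is not constant, and let $r\ge0$. Then there are $c,T>0$ such that
$\|J_\eps(\tau)\|_{H^r\to L_2}\ge c|\tau|\eps^r$ for $0<\eps\le1$ and $|\tau|\ge T\eps$.
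\end{proposition}

\begin{proof}
Choose $0\ne\bb\in\wt\Gamma$ and $\cc\in\AC^n$ such that $u=e^{i\bb\cdot\x}\cc$ satisfies
$\overline{Qu}\ne0$, that is, $Pu\ne0$. The operator $\B(0)$ vanishes on $\NN$ and is at
least $c_*$ on $\NN^\perp$. Hence $\Sin_\tau(\B(0))u=\tau Pu+O(1)$. On the other hand,
$\Sin_\tau(\B^0(0))u=O(1)$, and the corrector vanishes on $u$. Thus
$\|\eps J(0,\tau/\eps)u\|>c|\tau|$ for $|\tau|\ge T\eps$. By Lemma~\ref{lem:cont}, this
inequality persists for $\kk$ near $0$. It remains to note that the Sobolev weight acts on
$u$ as the factor $\langle|\bb+\kk|/\eps\rangle^{-r}\ge c\eps^r$.
\end{proof}

For example, let $b(\D)=\D$ and $g=\1_d$, and let $Q$ be any nonconstant density. Then
$\Lambda=0$ and $N(\bth)\equiv0$. Nevertheless, for fixed $\eps$ the norm
$\|J_\eps(\tau)\|_{H^{3/2}\to H^1}$ grows linearly in $|\tau|$. This is the correction to
\cite[Theorem 15.28]{DSu2} announced in the Introduction.

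\end{document}
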